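\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Sharp bounds for the Intersection of Veronese Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A $d$-uple Veronese $n$-fold is a variety projectively equivalent to the image of $\PP^n$ under all forms of degree $d$. Our main result is

\begin{theorem}\label{main}
Let $d\ge2$. A finite intersection of two $d$-uple Veronese surfaces in $\PP^{d(d+3)/2}$ has length at most $d^2+6$. This bound is attained for every $d$.
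\end{theorem}

The case $d=2$ is the theorem of Eisenbud, Hulek and Popescu \cite{EHP}, with its bound of $10$. We quote that case and prove the cases $d\ge3$. The number $d^2+6$ is an instance of a formula valid in every dimension.

\begin{theorem}\label{higher}
For each $n\ge2$ there is a $d_0(n)$ with the following property. For $d\ge d_0(n)$, a finite intersection of two $d$-uple Veronese $n$-folds $X_1,X_2\subset\PP^{\binom{n+d}{n}-1}$ has length at most $d^n+n(n+1)$ and contains at most $d^n+2n$ distinct points. Both bounds are attained. If the length is at least $d^n$, then $X_2=gX_1$ for a projective transformation $g$ that fixes a linear space of codimension $n$ pointwise.
\end{theorem}

For $n=1$ both formulas give the classical bound $d+2$ for rational normal curves; see \cite{CFF} for more general curves. Pairs of Veronese surfaces in $\PP^5$ with ten common points were studied by Kummer, Reye and Coble, whose work is recounted in \cite{EHP}. Eisenbud, Green, Hulek and Popescu \cite[Section 4]{EGHP} bound intersections of scrolls and of quadratic Veronese surfaces by restricting the syzygies of one variety to the other. Deopurkar and Patel \cite{DP} show that $4246$ $3$-uple Veronese surfaces pass through $13$ general points of $\PP^9$. We know of no earlier sharp bound with $n\ge2$ and $(n,d)\ne(2,2)$.

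Section \ref{reduction} also restricts syzygies, but uses the Koszul relations among the forms of degree $d$ in place of the quadrics. This reduces Theorem \ref{main} to an estimate on a general line. Section \ref{catalecticants} proves that estimate except for one borderline case, which Section \ref{borderline} settles by Gale duality in the sense of \cite{EP}. Theorem \ref{higher} is proved in Section \ref{large}, independently of Sections \ref{catalecticants} and \ref{borderline}.

Section \ref{further} gives the extremal examples. It also shows that the hypothesis $d\ge d_0(n)$ cannot be dropped: for each $d\ge3$ the bound $d^n+n(n+1)$ fails for infinitely many $n$. We do not determine the maximum for $n\ge3$ and small $d$, and we do not make $d_0(n)$ explicit.

The ground field $k$ is algebraically closed, of any characteristic.

\section{A reduction to lines}\label{reduction}

Let $S=k[z_0,\dots,z_n]$ and $N_t=\dim S_t$. We write $\Z(\cdot)$ for a zero scheme and $|Y|$ for the length of a finite scheme $Y$. The annihilator of $f$ in $\OO_Y$ defines a subscheme $Y:f$, and $|Y|=|Y\cap\Z(f)|+|Y:f|$. Functions act on functionals by $(f\xi)(g)=\xi(fg)$. Recall that the Hilbert function of $Y\subset\PP^n$ increases strictly until it reaches $|Y|$.

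Let $X_1,X_2$ be $d$-uple Veronese $n$-folds, parametrized by $\PP^n_x$ and $\PP^n_y$, with $W=X_1\cap X_2$ finite of length $w$. Then $W$ embeds in $\PP^n_x$, in $\PP^n_y$ and in their product. A linear form restricting to $f$ on $X_2$ restricts to $\varphi(f)$ on $X_1$, for some $\varphi\in\mathrm{GL}(S_d)$. We take $z_0$ general and set $x_0=y_0=1$, so that forms in $x$ and $y$ become elements of the algebra $\OO_W$. There is a unit $\lambda\in\OO_W$ with
\begin{equation}\label{basic}
\varphi(f)(x)=\lambda f(y)\qquad(f\in S_d).
\end{equation}
We may change coordinates on either factor, rescale $\varphi$, and exchange $x$ with $y$.

For $Y\subset\PP^n_x\times\PP^n_y$, let $I_Y(a,b)$ be the space of forms of bidegree $(a,b)$ vanishing on $Y$. Let $R_Y(a,b)$ be the quotient by it, and $H_Y(a,b)=\dim R_Y(a,b)$. We omit the subscript when $Y=W$. Let $\Omega(a,b)\subset\OO_W^*$ be the annihilator of $R(a,b)\subset\OO_W$. By \eqref{basic},
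\[
R(a+d,b)=\lambda R(a,b+d),\qquad \Omega(a,b+d)=\lambda\Omega(a+d,b).
\]
In particular $H(a,b)\le N_{d+b}$ for $a\le d$, and $H(1,d)=H(d+1,0)\le N_{d+1}$.

Put $U=(\varphi-1)S_d$, $\delta_i=y_i-x_i$ and $\partial f=\lambda f(y)-f(x)=((\varphi-1)f)(x)$. The subscheme $W_0\subset W$ where $\lambda=1$ and all $\delta_i=0$ is $\Z(U)$. It is finite, so $\dim U\ge n$. Expanding the right hand side verifies the identity
\begin{equation}\label{leibniz}
\mu(x)\delta_i=\partial(z_i\mu)-y_i\,\partial(z_0\mu)\qquad(\mu\in S_{d-1}).
\end{equation}

\begin{lemma}\label{equations}
In $\PP^n_x\times\PP^n_y$ the scheme $W$ is cut out by the forms
\[
y_i\,\varphi(z_j\mu)(x)-y_j\,\varphi(z_i\mu)(x),\qquad\mu\in S_{d-1},
\]
of bidegree $(d,1)$. If $K\subset S_1\otimes S_d$ is the span of the analogous forms of bidegree $(1,d)$, then there is an exact sequence on $\PP^n_y$
\[
0\to\MM\to K\otimes\OO\to S_1\otimes\OO(d)\to\OO_W\to0 .
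\]
\end{lemma}

\begin{proof}
Where $y_0\ne0$, say, the equations read $\varphi(z_j\mu)(x)=(y_j/y_0)\varphi(z_0\mu)(x)$. They are equivalent to $\varphi(f)(x)=\varphi(z_0^d)(x)f(y)/y_0^d$ for all $f$, and these equations define $W$. By symmetry the projectivization of the cokernel of $K\otimes\OO\to S_1\otimes\OO(d)$ is $W$. Since $W$ embeds in $\PP^n_y$, that cokernel is a line bundle on $W$. We define $\MM$ as the kernel.
\end{proof}

Let $\KK(d)$ be the image of $K\otimes\OO$. Then $H^1(\KK(t))^*=\Omega(1,t)$ for $t\ge0$.

\begin{lemma}\label{line}
A line in $\PP^n_x$ or $\PP^n_y$ meets $W$ in length at most $d+2$.
\end{lemma}

\begin{proof}
If $n=1$, the globally generated sheaf $\KK(d)$ has no $H^1$, so $w=H(1,d)\le d+2$. In general, suppose that $Y\subset W$ lies on a line of $\PP^n_y$ and $|Y|\ge d+3$. Then $H_Y(d,0)=H_Y(0,d)=d+1$, which forces $H_Y(1,0)=2$. So $Y$ lies on a rational normal curve in $X_1$ and on another in $X_2$, both with the same span as $Y$. This contradicts the case $n=1$.
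\end{proof}

Now let $n=2$. For a general line $\ell\subset\PP^2_y$, identified with its equation, put
\[
U_\ell=\varphi(\ell S_{d-1}),\qquad \rho=\dim S_{d+1}/S_1U_\ell .
\]
Define $\rho'$ in the same way with $x$ and $y$ exchanged. The sheaf $\MM$ is a second syzygy on a smooth surface, hence locally free. Write $\MM^*|_\ell=\bigoplus\OO(a_i)$ and $b_i=\max(a_i-1,0)$.

\begin{proposition}\label{bound}
We have $\sum b_i=\rho$ and $w\le N_{d+1}+\sum\binom{b_i}2$. Hence $w\le d^2+6$ if $\rho\le d-2$, or if $\rho=d-1$ and at least two $b_i$ are nonzero.
\end{proposition}

\begin{proof}
The map $1\otimes\varphi$ carries $K$ onto the kernel of $S_1\otimes S_d\to S_{d+1}$. Since $\ell$ misses $W$,
\begin{equation}\label{coker}
H^1(\MM|_\ell)=\operatorname{coker}\bigl(K\to S_1\otimes H^0(\OO_\ell(d))\bigr)\cong S_{d+1}/S_1U_\ell ,
\end{equation}
so $\sum b_i=\rho$. Lemma \ref{equations} and Serre duality give
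\begin{equation}\label{serre}
\Omega(1,t)=H^2(\MM(t-d))^*=H^0(\MM^*(d-t-3))\qquad(t\ge d-2).
\end{equation}
Therefore
\[
w-H(1,d)=h^0(\MM^*(-3))\le\sum_{j\ge3}h^0(\MM^*(-j)|_\ell)=\sum\tbinom{b_i}2 .
\]
The last assertion follows from $N_{d+1}+\binom{d-2}2=d^2+6$.
\end{proof}

\section{Catalecticants along a general line}\label{catalecticants}

In this section and the next, $n=2$ and $d\ge3$. Restricting a catalecticant matrix of $X_2$ to $X_1$ gives a $3\times N_{d-1}$ matrix $C(x)$ with columns
\[
C_\mu=\bigl(\varphi(z_0\mu),\varphi(z_1\mu),\varphi(z_2\mu)\bigr),\qquad\mu\in S_{d-1}.
\]
It has rank $1$ on $W$ and rank at least $2$ elsewhere. A linear form $\ell$ lies in its left kernel exactly when $x$ is a base point of $\varphi(\ell S_{d-1})$. Define $C'(y)$ symmetrically.

\begin{proposition}\label{ranktwo}
If $C$ has generic rank $2$, then $\rho'\le d-2$.
\end{proposition}

\begin{proof}
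Let $m\subset\PP^2_x$ be a general line with coordinates $s,t$. By \eqref{coker}, $\rho'$ is the codimension in $k[s,t]_d^3$ of the span $\Lambda$ of the cross products $e_j\times C_\mu|_m$, where $e_0,e_1,e_2$ is the standard basis.

Let $l=(l_0,l_1,l_2)$ be coprime forms spanning the left kernel of $C$. They are not constant, since $\varphi$ is injective. On $m$ they have no common zero, and their syzygies have a basis $u,v$ of degrees $a\le a'$, where $a+a'=\deg l\ge1$. The functional $f\mapsto\varphi(f)(x)$ kills the multiples of $\sum l_j(x)z_j$. So on $m$
\[
\varphi(f)=\sum_{i=0}^dF_i\cdot\bigl(\text{coefficient of }\alpha^{d-i}\beta^i\text{ in }f(\alpha u+\beta v)\bigr),
\]
with $F_i\in k[s,t]$ of degree $d-(d-i)a-ia'$. Some $F_i$ with $i\ge1$ is nonzero, as $m\not\subset W$. Thus $a\ge1$ implies $a=a'=1$.

\smallskip
\emph{The case $a=0$.} Here $u$ is a point of $\PP^2_y$. If $F_d=0$ for general $m$, then $\varphi(\eta^d)$ vanishes on $m$ for every line $\eta$ through $u$. These pairs $(m,\eta)$ form a family of dimension $3$, so some $\eta$ occurs with infinitely many $m$. Then $\varphi(\eta^d)=0$, which is absurd. Hence $F_d\ne0$, so $a'=1$ and $F_d$ is constant.

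We may take $u=(0,0,1)$ and $v=(-t,s,0)$. For $\mu=z_2^{d-1-i}\nu(z_0,z_1)$ we find $C_\mu|_m=\nu(-t,s)(F_iu+F_{i+1}v)$. The cross products of $e_0,e_1,e_2$ with $Au+Bv$ are
\[
(0,-A,sB),\qquad(A,0,tB),\qquad-B(s,t,0).
\]
The map $(h_0,h_1,h_2)\mapsto(th_0-sh_1,h_2)$ sends them to $s(A,B)$, $t(A,B)$ and $0$. Follow it by $(A,B)\mapsto F_dA-F_{d-1}B$. The composite maps onto $k[s,t]_{d+1}$, and the columns with $i=d-1$ show that its kernel lies in $\Lambda$. So $\rho'$ is the codimension, in degree $d+1$, of the ideal generated by the forms $F_dF_i-F_{d-1}F_{i+1}$. These have degree at most $d$. They have no common zero, because $C$ has rank $2$ all along $m$. The ideal therefore contains two coprime forms of degree $d$, and $\rho'\le d-2$.

\smallskip
\emph{The case $a=a'=1$.} We may take $u=(s,t,0)$ and $v=(0,s,t)$. The $F_i$ are constants, and define a functional $F$ on binary forms of degree $d$. Put $p_1=\alpha F$ and $p_2=\beta F$. These are independent since $m\not\subset W$. After a general simultaneous change of $(s,t)$ and $(\alpha,\beta)$, neither is a multiple of an evaluation, because $d-1\ge2$.

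The forms $\mu(\alpha s,\alpha t+\beta s,\beta t)$ are exactly the forms of bidegree $(d-1,d-1)$ symmetric under $(s,t)\leftrightarrow(\alpha,\beta)$. We have $C_\mu|_m=Au+Bv$, where $A$ and $B$ arise by applying $p_1$ and $p_2$ to the variables $\alpha,\beta$ of such a form. Hence $(A,B)$ runs through the hyperplane $p_2(A)=p_1(B)$.

If $g=(g_0,g_1,g_2)$ annihilates $\Lambda$, there are therefore constants $\kappa_j$ with
\[
g\bigl(e_j\times(Au+Bv)\bigr)=\kappa_j\bigl(p_2(A)-p_1(B)\bigr)\quad\text{for all }A,B .
\]
This gives $tg_2=\kappa_0p_2$ and $sg_2=-\kappa_1p_2$. Unless $\kappa_0=\kappa_1=0$, the functional $g_2$ is a multiple of an evaluation, and then so is $p_2$. Likewise $tg_0=-\kappa_1p_1$ and $sg_0=\kappa_2p_1$ force $\kappa_2=0$. The six vectors $e_j\times u$, $e_j\times v$ span $k[s,t]_1^3$, so $g=0$ and $\rho'=0$.
\end{proof}

For general $\ell$ let $D_0=U_\ell^\perp\subset S_d^*$ and $D_1=(S_1U_\ell)^\perp\subset S_{d+1}^*$. Thus $D_0$ is the span of the rational normal curve $\ell\subset X_2$. We have $\dim D_0=d+1$, $\dim D_1=\rho$ and $S_1D_1\subset D_0$.

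We use the theorems of Macaulay and Gotzmann \cite[Sections 4.2, 4.3]{BH}. If $J\subset S_t$ has codimension $c\le t$, then $S_1J$ has codimension at most $c$. In case of equality, the ideal $(J)$ has codimension $c$ in every degree $\ge t$.

\begin{proposition}\label{rankthree}
Suppose that $C$ and $C'$ have generic rank $3$ and that $\rho\ge d-1$. Then $\rho=d-1$, $S_1D_1=D_0$, and no nonzero linear form kills $D_1$.
\end{proposition}

\begin{proof}
The loci where $C$ and $C'$ drop rank have dimension at most $1$. In particular $U_\ell$ has no base point, that is, $D_0$ contains no evaluation.

We first show that $\dim\ker(m|D_0)\le d-1$ for every linear form $m\ne0$. Otherwise this kernel contains a point $y$ of the curve $\ell\subset X_2$. Then $C'(y)$ has rank $2$, and $y$ determines $m$. As $\ell$ moves in two dimensions and $y$ in at most one, two different lines yield the same $m$. Their spaces $D_0$ meet in dimension $1$. So $\ker(m|S_d^*)$, of dimension $d+1$, has dimension at least $2d-1$. This is impossible for $d\ge3$.

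Let $D=S_1D_1$, and let $\alpha_1,\alpha_0$ be the dimensions of the kernels of $m$ on $D_1$ and $D$. Multiplying a proper base point free space of binary forms by all linear forms lowers its codimension, as one sees by splitting its syzygy bundle. Applied on the line $m$, this shows that
\[
\alpha_1\ge1\quad\text{implies}\quad\alpha_0\ge\alpha_1+1 .
\]
Since $\alpha_0\le d-1\le\rho$, no $m$ kills $D_1$.

It remains to prove $\dim D\ge\rho+2$. If not, the map $D_1\otimes\OO\to D\otimes\OO(1)$ on the plane of lines $m$ degenerates in expected codimension at most $2$, so $\alpha_1\ge1$ for some $m$. For this $m$,
\[
1\le\dim mD\le\dim mD_1,\qquad \dim mD\le d-1 .
\]
The space $J=(mD)^\perp\subset S_{d-1}$ satisfies $S_1J\subset(mD_1)^\perp$. By Macaulay's theorem this is an equality, and by Gotzmann's theorem $J$ has a base point. Hence $mD_1\subset D_0$ contains an evaluation, a contradiction.
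\end{proof}

\section{Gale duality in the borderline case}\label{borderline}

We assume throughout this section that $w\ge d^2+7$, and derive a contradiction. By Propositions \ref{bound} and \ref{ranktwo} and their symmetric versions, Proposition \ref{rankthree} applies. Moreover $\rho=\rho'=d-1$, and on each side only one $b_i$ is nonzero.

\begin{lemma}\label{generator}
There are $c\in\Omega(1,2d-3)$ and $c'\in\Omega(2d-3,1)$ such that multiplication gives isomorphisms
\[
S_{2d-3-t}(y)\xrightarrow{\ c\ }\Omega(1,t),\qquad S_{2d-3-t}(x)\xrightarrow{\ c'\ }\Omega(t,1)\qquad(t\ge d-1).
\]
We have $w=d^2+d+4-\iota$, where $\iota=\dim I(d+1,0)=\dim I(0,d+1)\le d-3$.
\end{lemma}

\begin{proof}
The bundle $\MM^*|_\ell$ is the sum of $\OO(d)$ and line bundles of degree at most $1$. Since $w>N_{d+1}$, there is a nonzero section of $\MM^*(-3)$. Its saturation in $\MM^*$ is a line bundle. On a general line this is a subbundle of the summand $\OO(d)$, so it has degree $d$. It contains every section of $\MM^*(-j)$ with $j\ge2$, because it does so on a general line. Now apply \eqref{serre}. Finally $w=H(1,d)+\dim\Omega(1,d)=N_{d+1}-\iota+N_{d-3}$.
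\end{proof}

Fix a general $\ell$ and put $\bar S=S/(\ell)$. For $\xi\in\Omega(0,t-1)$ define $\res\xi\in\bar S_t^*$ by $g\mapsto\xi(g(y)/\ell(y))$. The kernel of $\res$ is $\ell(y)\Omega(0,t)$. Put $G_i=\res(x_ic)\in\bar S_{2d-2}^*$ and $h_t=\dim R(1,t)c$, with $h_{-1}=0$.

\begin{lemma}\label{growth}
The space $D_1$ consists of the functionals
\[
f\mapsto c\bigl(\lambda^{-1}f(x)P(y)/\ell(y)\bigr),\qquad P\in S_{d-2}.
\]
The $G_i$ are linearly independent, and $h_t-h_{t-1}\ge t+3$ for $0\le t\le d-2$.
\end{lemma}

\begin{proof}
These functionals kill $S_1U_\ell$ by \eqref{basic}. One of them vanishes only if $Pc/\ell\in\Omega(1,d)=S_{d-3}(y)c$, that is, only if $\ell$ divides $P$. So they span a space of dimension $d-1$, which must be $D_1$. Identify $D_0$ with $\bar S_d^*$ through $\varphi$. Then $z_i$ sends the functional attached to $P$ to $PG_i$.

Let $E_t=\sum_i\bar S_tG_i$. Proposition \ref{rankthree} says that $\dim E_0=3$ and $\dim E_{d-2}=d+1$. We claim that $\dim E_t\ge t+3$ for $t\le d-2$. If $E_t$ is all of $\bar S^*_{2d-2-t}$, then the later spaces are also full, and the claim holds from $t$ on. Otherwise a general linear form $m$ is injective on $E_t$. Then either the dimension increases at the next step, or $E_{t+1}=mE_t$. The latter relation persists, so from then on the dimensions do not increase, and up to $d-2$ they are all at least $d+1$. This proves the claim.

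Finally, $\res$ maps $R(1,t)c$ onto $E_t$ and kills $\ell(y)R(1,t-1)c$.
\end{proof}

\begin{proposition}
We must have $d=4$ and $\iota=1$.
\end{proposition}

\begin{proof}
Let $d\ge5$. From $\Omega(1,d+1)=\lambda\Omega(d+1,1)$ we get $S_{d-4}(y)c=\lambda S_{d-4}(x)c'$. Multiplying by $S_1(x)$ gives $h_{d-4}=N_{d-3}$. But Lemma \ref{growth} gives $h_{d-4}\ge N_{d-2}-3>N_{d-3}$.

So $d\le4$, and since $\iota\le d-3$ it suffices to exclude $\iota=0$. Let $E\subset S_d^3$ be the space of columns $C_\mu$, of dimension $N_{d-1}$. If $\sum x_i\mu_i(y)$ vanishes on $W$, then so do the entries of $\sum z_iC_{\mu_i}$. For $\iota=0$ these entries are zero. Hence
\[
\dim S_1E\le H(1,d-1)=w-N_{d-2}=\dim E+d+4 .
\]
We may assume that $C(1,0,0)$ has rank $3$. Order the terms $z^\alpha e_j$ first lexicographically by $\alpha$, then by $j$. The initial space of $E$ is $\bigoplus L_je_j$ with $z_0^d\in L_j$ for all three $j$, and $\dim S_1E\ge\sum\dim S_1L_j$. By Macaulay's theorem lexicographic segments have the least growth. So $\dim S_1L-\dim L$ is at least $2,3,4,5$ when $\dim L$ is at least $1,2,4,7$ respectively. For three nonzero spaces of total dimension $6$, respectively $10$, these differences add up to at least $8$, respectively $9$. Thus $\dim S_1E\ge\dim E+d+5$, a contradiction.
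\end{proof}

The next proposition completes the proof of the bound in Theorem \ref{main}.

\begin{proposition}
The case $d=4$, $\iota=1$ does not occur.
\end{proposition}

\begin{proof}
Here $w=23$. Since $\Omega(1,5)=\lambda\Omega(5,1)$, we may assume $c=\lambda c'$. Then $\Omega(0,5)=\lambda\Omega(4,1)=S_1(x)c$. The $G_i$ are independent, so $\res$ is injective on this space and $\Omega(0,6)=0$. The Hilbert function of $W\subset\PP^2_y$ is therefore $1,3,6,10,15,20,23$. The space $R(1,1)c$ lies in $\Omega(0,4)$, which has dimension $8$. By Lemma \ref{growth}, $h_1$ is $7$ or $8$.

\smallskip
\emph{The case $h_1=8$.} The canonical module of $W\subset\PP^2_y$ is $\bigoplus_t\Omega(0,t)$. Its minimal generators in $\Omega(0,t)$ correspond to minimal syzygies of degree $t+3$ of the ideal of $W$. There are none of degree $\le6$, since the ideal has only one generator of degree $\le5$. There are none of degree $7$, since $\Omega(0,4)=S_1(y)\Omega(0,5)$. So the module is generated by $x_0c,x_1c,x_2c$, and $c$ generates $\OO_W^*$.

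By the Hilbert function, the ideal has generators of degrees $5,6,6,7$ and three syzygies of degree $8$. The Hilbert--Burch matrix presents the canonical module. Hence $W$ is the complete intersection in $\PP^2\times\PP^2$ of four forms of bidegrees $(1,3),(1,2),(1,2),(1,1)$. Twist their Koszul complex by $\OO(2,1)$. Its first term has three sections, its second has no $H^1$, and its third and fourth have no cohomology. So $\dim I(2,1)\le3$ and $H(2,1)\ge15$. But $W\subset\PP^2_x$ lies on no cubic, so $S_3(x)c'\subset\Omega(2,1)$ has dimension $10$. This gives $H(2,1)\le13$, a contradiction.

\smallskip
\emph{The case $h_1=7$.} A pencil of bilinear forms
\[
\beta_a=\sum_j\beta_{aj}(x)y_j=\sum_ix_i\beta'_{ai}(y),\qquad a=1,2,
\]
kills $c$. No member factors as $m(x)L(y)$. Otherwise $m(x)c$ would be a nonzero element of $\Omega(0,5)$ supported on the line $L$, which would then meet $W$ in length at least $7$, contrary to Lemma \ref{line}. So both matrices $(\beta_{aj})$ and $(\beta'_{ai})$ have generic rank $2$.

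Let $(Q_0,Q_1,Q_2)$ be the cross product of the rows of $(\beta_{aj})$. Then $Q_i(x)y_j-Q_j(x)y_i$ kills $c$ and $c'$. Put $Q_\ell=\ell(Q_0,Q_1,Q_2)$. For $\nu\in S_3$,
\[
c'\bigl(Q_\ell(x)\nu(x)y_jy_r/\ell(y)\bigr)=c'\bigl(Q_j(x)\nu(x)y_r\bigr)=0 .
\]
By Lemma \ref{growth}, $D_1$ annihilates $Q_\ell S_3$. As $S_1D_1=D_0$, we get $Q_\ell S_2\subset\varphi(\ell S_3)$ for general $\ell$, and hence for all $\ell$. Since $Q_\ell$ is linear in $\ell$, there is an injective linear map $\theta:S_2\to S_3$ with $\varphi^{-1}(Q_j\nu)=z_j\theta(\nu)$.

The identities $\sum_j\beta_{aj}Q_j=0$ now give $\sum_i\beta'_{ai}\theta(z_iz_r)=0$. Let $(q_0,q_1,q_2)$ be coprime forms spanning the kernel of $(\beta'_{ai})$. By symmetry in $i$ and $r$ we have $\theta(z_iz_r)=gq_iq_r$ for some form $g$. Since $\theta$ is injective with cubic values, $g$ is linear and the $q_i$ are independent linear forms. Change coordinates so that $q_i=z_i$. Then the $\beta_a$ are alternating. After a simultaneous change on both factors they are $x_2y_0-x_0y_2$ and $x_2y_1-x_1y_2$. So $Q_j=z_2z_j$, and
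\[
\varphi(g\mu)=z_2\mu\qquad(\mu\in S_3).
\]

By \eqref{basic}, $x_2=\lambda g(y)$ and $x_2\delta_1=x_2\delta_2=0$ on $W$. The pencil contains $\delta_2$ but not $\delta_1$. Hence $\delta_2c=0$, while $\delta_1c$ is a nonzero element of $\Omega(0,4)$. The latter is killed by $x_2$, and so by $g(y)$ and $y_2$. It is not a multiple of an evaluation, so $g$ is proportional to $z_2$. Rescale $\varphi$ so that $g=z_2$.

The nonzero element $y_2c\in\Omega(1,4)$ is killed by $\delta_1$, $\delta_2$ and $\lambda-1$. So $W_0=\Z(U)$ imposes dependent conditions on quintics. By the Cayley--Bacharach theorem, no proper subscheme of a complete intersection of two quartics does so. Hence $\dim U=2$ and $|W_0|=16$.

By Lemma \ref{line}, $W'=W:x_2$ has length at least $17$. Both $\delta_i$ vanish on $W'$, so $\lambda-1$ does not. On $W'$ we have $\partial f=(\lambda-1)f(x)$. Passing to a simple quotient of $(\lambda-1)\OO_{W'}$, we see that the evaluation at some point $p$ factors through $\varphi-1$. Thus $\varphi-1$ factors through $\ev_p$ and one further functional. By \eqref{leibniz}, the map $\mu\mapsto\mu(x)\delta_1$ on $S_3$ has rank at most $3$, that is, $H_{W:\delta_1}(3,0)\le3$. However, $0\ne\delta_1c'\in\Omega(4,0)$ shows that $W:\delta_1$ imposes dependent conditions on quartics. Its Hilbert function therefore increases strictly up to degree $4$, and $H_{W:\delta_1}(3,0)\ge4$. This is a contradiction.
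\end{proof}

\section{Veronese varieties of large degree}\label{large}

We need a lower bound for Hilbert functions in the spirit of Lech's inequality \cite{Lech}. It is a weak substitute for the Eisenbud--Green--Harris conjecture \cite{EGH}, a proof of which in characteristic zero has been announced in \cite{OA}; we do not use that result. Rescaling Hilbert functions by Frobenius powers is an idea from Hilbert--Kunz theory, see \cite{Tr} and also \cite{DH}.

\begin{lemma}\label{frobenius}
Let $Y$ be a finite subscheme of an affine $M$-space with two groups of coordinates $x$ and $y$, the second possibly empty. Let $f_1,\dots,f_M$ vanish on $Y$ and have finitely many common zeros, with $f_i$ of bidegree at most $(a_i,b_i)$. Then for every integer $T\ge0$,
\[
H_Y\Bigl(T,\sum b_i\Bigr)\ge|Y|\cdot\vol\Bigl\{\tau\in[0,1]^M:\sum a_i\tau_i\le T\Bigr\}.
\]
\end{lemma}

\begin{proof}
In characteristic zero, spread the data out over a finitely generated ring, so that $\OO_Y$ is free and $\Z(f)$ is finite over it, and specialize to a closed point. The Hilbert function can only drop. So we may assume that $k$ has characteristic $p>0$.

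Let $A=k[x,y]$, let $I$ be the ideal of $Y$, and let $q$ be a power of $p$. Since $A$ is free over $A^q$, the ring $A/I^{[q]}$ has length $q^M|Y|$. Filter it by the ideals $(f^{j'}:j'\ge j)$, where $j\in\{0,\dots,q-1\}^M$ and the order is lexicographic. The $j$-th quotient is a cyclic $A/(f)$-module generated by $f^j$. Let $e_j$ be its length. Multiplication by $f_i$ shows that $e_j$ is nonincreasing in each $j_i$. The set $J=\{j:\sum a_ij_i\le qT\}$ is a down-set. By Harris's inequality \cite{Har}, which is Chebyshev's sum inequality applied in each variable, the mean of $e_j$ over $J$ is at least its overall mean. So $\sum_Je_j\ge|Y|\cdot\#J$.

The ring $A/(f)$ is spanned by polynomials of degree independent of $q$. Put $b=\sum b_i$. For large $q$, the polynomials of bidegree at most $(qT+q-1,qb+q-1)$ therefore span at least $\sum_Je_j$ dimensions in $A/I^{[q]}$. Writing the exponents of a monomial with remainder modulo $q$ shows that they span at most $q^MH_Y(T,b)$ dimensions. Divide by $q^M$ and let $q\to\infty$.
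\end{proof}

Veronese varieties are cut out by quadrics, so $W$ is cut out in either $\PP^n$ by forms of degree $2d$. B\'ezout's theorem and Lemma \ref{frobenius} give
\begin{equation}\label{crude}
|W\cap\Z(F)|\le(2d)^{n-1}\deg F,\qquad |Y|\le4^nn!\,H_Y(T,0),
\end{equation}
for any nonzero form $F$ in $x$ alone or $y$ alone, any $Y\subset W$ and any $T\ge d/2$. From now on $n\ge2$. For $0<\gamma<1$ we have
\begin{equation}\label{volume}
\vol\{\tau\in[0,1]^n:(1-\gamma)\tau_1+\tau_2+\dots+\tau_n\le1\}=\frac{1-\gamma^n}{(1-\gamma)n!}\ge\frac{1+\gamma}{n!}.
\end{equation}

\begin{proposition}\label{smallrank}
Fix $n$, and consider a sequence of pairs $X_1,X_2$ with $d\to\infty$ and $w\ge d^n$. After changing coordinates and rescaling $\varphi$, we have $\rank(\varphi-1)=o(d^n)$.
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$ and put $\varepsilon=\sqrt\gamma$ and $N=d^n/n!$. In $o(\cdot)$ we let $d\to\infty$ with $\gamma$ fixed. The constants in $O(\gamma)$ depend only on $n$. It suffices to make the rank at most $(n\varepsilon+o(1))N$.

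\smallskip
\emph{Step 1: removing degenerate components.} Start with $Y=W$, $a=\lfloor(1-\gamma)d\rfloor$ and $b=\lfloor\gamma^2d\rfloor$. Suppose that the base locus of $I_Y(a,b)$ contains a variety $\Sigma$ of dimension at least $n$ whose image $\Sigma'$ is not all of $\PP^n_x$. Some $y_i/y_j$ is transcendental over $k(\Sigma')$, so
\[
(b+1)H_{\Sigma'}(a)\le H_\Sigma(a,b)\le H_Y(a,b)\le N_{2d}.
\]
Thus $\Sigma'$ lies on a hypersurface $F(x)=0$ of degree $o(d)$. Replace $(Y,a)$ by $(Y:F,\ a-\deg F)$. Multiplication by $F$ embeds the new $R_Y(a,b)$ in the kernel of the old surjection $R_Y(a,b)\to R_\Sigma(a,b)$. So $H_Y(a,b)$ drops by at least $H_\Sigma(a,b)\ge N_b$, and after a bounded number of replacements no such $\Sigma$ remains. By \eqref{crude} we still have $|Y|\ge(1-o(1))d^n$ and $a=(1-\gamma-o(1))d$.

\smallskip
\emph{Step 2: most of $W$ lies on a graph.} Choose $t=o(d)$ with $\binom{t+n+1}{n+1}>N_{2d}$. Then the base locus of $I(t,t)$ has dimension at most $n$. Suppose that the base locus of $I_Y(a,b)$ has dimension less than $n$. Take $n$ general forms from $I(t,t)$, one from $I_Y(a,b)$ and $n-1$ from $I(d,1)$. By Lemma \ref{equations} they have finitely many common zeros. Lemma \ref{frobenius} and \eqref{volume} give
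\[
(1+\gamma-o(1))N\le H_Y(d,b+nt+n-1)\le\bigl((1+\gamma^2)^n+o(1)\bigr)N,
\]
which is false for small $\gamma$.

So the base locus contains a variety $\Sigma$ dominating $\PP^n_x$. We have $H_\Sigma(a,b)\le N_{d+b}<2N_a$, so the ratios of the $y_i$ on $\Sigma$ lie in $k(\PP^n_x)$. Hence $\Sigma$ is the graph of a rational map $(P_0:\dots:P_n)$, given by coprime forms of some degree $e$. If $e>0$ we may assume that $P_0,P_1$ are coprime. The resolution of $(P_0,P_1)^b$ gives
\begin{equation}\label{power}
\dim\ S_a\langle P_0,P_1\rangle^b=N_a+b(N_a-N_{a-e}).
\end{equation}
This is at most $H_\Sigma(a,b)\le N_{2d}$, so $e$ is bounded in terms of $n$ and $\gamma$.

For $\Delta=P_i(x)y_j-P_j(x)y_i$, the argument of Step 1 gives
\[
H_{Y:\Delta}(a-e,0)\le H_Y(a,b)-H_\Sigma(a,b)\le N_{d+b}-N_a=O(\gamma)N .
\]
By \eqref{crude}, the subscheme $Y'\subset Y$ where all the $\Delta$ vanish has length at least $(1-O(\gamma))d^n$. The $P_j$ are linearly independent. Indeed, a relation $\ell(P)=0$ would give $P_i(x)\ell(y)=0$ on $Y'$, and then $|Y'|=o(d^n)$ by \eqref{crude}. In particular $e\ge1$.

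\smallskip
\emph{Step 3: the graph is linear.} Suppose $e\ge2$. Put $s=\lfloor\varepsilon d/e\rfloor$, $b'=nt+n$ and $T=d+es-eb'$. Apply Lemma \ref{frobenius} with $n$ general forms from $I(t,t)$ and $n$ from $I(d,1)$. The volume tends to $((1+\varepsilon)^n-n\varepsilon^n)/n!$, so
\[
H_{Y'}(T,b')\ge\bigl((1+\varepsilon)^n-O(\gamma)\bigr)N .
\]
On $Y'$ we have $P_j(x)=P_0(x)y_j$. Thus $P_0^{b'}$ maps $R_{Y'}(T,b')$ into $R_{Y'}(d+es,0)$, with kernel of dimension $o(N)$ by \eqref{crude}. It follows that $\dim I_{Y'}(d+es,0)=O(\gamma)N$. On the other hand, $S_d\langle P_0,P_1\rangle^s$ restricts into $P_0^sR_{Y'}(d,s)$. Formula \eqref{power}, with $(d,s)$ in place of $(a,b)$, now gives
\[
(1+n\varepsilon-O(\gamma))N\le H_{Y'}(d,s)\le N_{d+s}\le(1+n\varepsilon/2+O(\gamma))N .
\]
This is false for small $\gamma$. So $e=1$, and after a change of coordinates $x=y$ on $Y'$.

\smallskip
\emph{Step 4: a large eigenspace.} By \eqref{basic}, $R_{Y'}(d,0)$ is now stable under multiplication by $\lambda$. Let $\prod_j(\lambda-\lambda_j)=0$ be the minimal equation of $\lambda$ on $Y'$, and put $\pi_i=\prod_{j\le i}(\lambda-\lambda_j)$. The quotient $\pi_{i-1}\OO_{Y'}/\pi_i\OO_{Y'}$ is isomorphic to $\OO_{Y_i}$ for a subscheme $Y_i\subset Y'$ on which $\lambda=\lambda_i$. Since $\pi_{i-1}R_{Y'}(d,0)\subset R_{Y'}(d,0)$, we get
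\[
\sum|Y_i|=|Y'|,\qquad\sum H_{Y_i}(d,0)\le N_d .
\]
Each $Y_i$ lies in $\Z((\varphi-\lambda_i)S_d)$, which is contained in $W$ and so is finite. If every $Y_i$ lay on a hypersurface of degree $\lfloor(1-\varepsilon)d\rfloor$, Lemma \ref{frobenius} and \eqref{volume} would give $N_d\ge(1+\varepsilon)(1-O(\gamma))N$, which is false. So $H_{Y_i}(d,0)\ge N_{\lfloor(1-\varepsilon)d\rfloor}$ for some $i$, and
\[
\rank(\varphi-\lambda_i)\le\dim I_{Y_i}(d,0)\le(n\varepsilon+o(1))N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}, apart from sharpness]
Consider a sequence as in Proposition \ref{smallrank}, so that $r=\dim U=o(d^n)$. The ideal $\mathfrak a$ of $W_0$ in $\OO_W$ is generated by $\lambda-1$ and the $\delta_i$. Let $B=\partial S_d$, of dimension at most $r$. By \eqref{leibniz} and the definition of $\partial$,
\begin{equation}\label{inclusions}
\delta_iR(d-1,0)\subset B+y_iB,\qquad(\lambda-1)R(d,0)\equiv B\pmod{\delta_1,\dots,\delta_n}.
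\end{equation}
Apply \eqref{crude} to the schemes $W:\delta_i$ and $(W\cap\Z(\delta_1,\dots,\delta_n)):(\lambda-1)$. We obtain $\dim\mathfrak a\le c_nr$, with $c_n$ depending only on $n$.

We claim that $r=n$ for large $d$. Let $\Gamma$ be the complete intersection of $n$ general members of $U$, and let $Y$ be residual to $W_0$ in $\Gamma$. Since $w\ge d^n$, we have $|Y|=d^n-|W_0|\le c_nr=o(d^n)$. Put $T=(n-1)d-n-1$. The Cayley--Bacharach theorem \cite[Theorem CB7]{EGH} gives
\[
r-n\le\dim I_{W_0}(d)/I_\Gamma(d)=|Y|-H_Y(T).
\]
The scheme $Y$ lies on a hypersurface of degree $o(d)$. Apply Lemma \ref{frobenius} to its equation and $n-1$ general forms of degree $d$ vanishing on $\Gamma$. The volume tends to $1$, so $r-n=o(|Y|)=o(r)$. This forces $r=n$. It also proves the last assertion of the theorem, because the transpose of $\varphi$ fixes $U^\perp$.

Now $|W_0|=d^n$ and $\dim\mathfrak a$ is bounded. For large $d$, the residual schemes used with \eqref{inclusions} therefore impose independent conditions on forms of degree $d-1$. So $\mathfrak a\subset B+y_1B+\dots+y_nB$, and $w\le d^n+n(n+1)$.

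Finally, each point $(p,q)$ of $W\setminus W_0$ gives a nonzero functional $\lambda\ev_q-\ev_p$ in the $n$-dimensional image of the transpose of $\varphi-1$. Boundedly many points of $\PP^n$ are involved, so their evaluations are independent for large $d$. The arrows $p\to q$ form disjoint paths and cycles. A path with $j$ arrows contributes rank $j$, and a cycle with $j$ arrows contributes rank at least $\max(1,j-1)$. Hence there are at most $2n$ arrows.
\end{proof}

\section{Further results}\label{further}

Every $\varphi\in\mathrm{GL}(S_d)$ comes from a pair of Veronese varieties, so we give examples by specifying $\varphi$. For $n=d=2$, intersections of length $10$ are described in \cite{EHP}. The next proposition supplies the remaining sharpness statements.

\begin{proposition}\label{sharp}
For $d\ge3$ and every $n$ there is a finite intersection of length at least $d^n+n(n+1)$. For $d\ge2n+1$ there is one with $d^n+2n$ distinct points.
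\end{proposition}

\begin{proof}
Choose $\kappa\in k\setminus\{0,1\}$. Let $\varphi(z_i^d)=\kappa z_i^d-(\kappa-1)z_0^d$ for $1\le i\le n$, and let $\varphi$ fix every other monomial. Then $W_0=\Z(z_1^d-z_0^d,\dots,z_n^d-z_0^d)$ has length $d^n$. If $(x,y)\in W$ and $x$ has two nonzero coordinates, the monomials $z_i^{d-1}z_j$ and $z_i^{d-2}z_j^2$ show that $y=x$ and $\lambda=1$. So $W$ is supported on $W_0$ and coordinate points, and is finite. For $i\ge1$ the $i$-th coordinate point is not in $W_0$. On its first infinitesimal neighborhood, of length $n+1$, equation \eqref{basic} holds with $x_i=y_i=1$, $y_j=x_j/\kappa$ for $j\ne i$, and $\lambda=\kappa$. This proves the first statement.

For the second, take $2n$ distinct affine points $p_i,q_i$. Let $f_1,\dots,f_n\in S_d$ be general subject to $f_i(p_i)=1$, $f_i(q_i)=-1$ and $f_i(p_j)=f_i(q_j)=0$ for $j\ne i$. Every scheme of length $2n+2$ imposes independent conditions on $S_d$. So by Bertini's theorem the $f_i$ meet in $d^n$ distinct points. Put
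\[
\varphi(f)=f-\sum_i\bigl(f(p_i)-f(q_i)\bigr)f_i .
\]
This involution exchanges the evaluations at $p_i$ and $q_i$. Thus $W$ contains these $2n$ points as well as $W_0=\Z(f_1,\dots,f_n)$. Any further point would give a relation among at most $2n+2$ evaluations, which is impossible.
\end{proof}

When the dimension is large compared with the degree, the formula of Theorem \ref{higher} is exceeded.

\begin{proposition}
For every $d\ge3$ there are infinitely many $n$ for which two $d$-uple Veronese $n$-folds can have a finite intersection of length greater than $d^n+n(n+1)$.
\end{proposition}

\begin{proof}
Let $n=\binom{m+d}d$, fix a linear subspace $\PP^m\subset\PP^n$, and let $\pi$ denote restriction of forms of degree $d$ to it. Let $\varphi_0$ be the first example of Proposition \ref{sharp} for $\PP^m$, rescaled so that $\varphi_0-1$ is invertible. Let $\sigma$ be a general linear section of $\pi$, and put $\varphi=1+\sigma(\varphi_0-1)\pi$. This map is the identity on $\ker\pi$ and induces $\varphi_0$ on the quotient.

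The space $U$ is the image of $\sigma$ and has dimension $n$. So $W_0$ has length $d^n$ and misses $\PP^m$. The forms in $\ker\pi$ embed $\PP^n\setminus\PP^m$, so every point of $W$ outside $\PP^m$ lies in $W_0$. On $\PP^m$ we recover the finite intersection defined by $\varphi_0$. Hence $W$ is finite, of length at least $d^n+d^m$. Since $n(n+1)$ is a polynomial in $m$, it is less than $d^m$ for large $m$.
\end{proof}

\end{document}
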